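\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kstar}{\mathcal{K}^{*}_{\partial\Omega}}
\newcommand{\Single}{\mathcal{S}_{\partial\Omega}}
\newcommand{\Lzero}{L^2_0(\partial\Omega)}
\newcommand{\Kspace}{K^{-1/2}_0}
\newcommand{\hvarphi}{\widehat{\varphi}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Spectral resolution of the Neumann--Poincar\'{e} operator on the crescent-shaped domain and touching disks via the Poisson kernel}
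\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann--Poincar\'{e} operator on the crescent-shaped domain and on touching disks. Jung and Lim found its spectral resolution and showed that its spectrum is purely absolutely continuous and equals $[-1/2,1/2]$. We give a short proof of their theorem which treats the two domains at once. After an inversion, the operator is a convolution with the Poisson kernel, and the energy is an integral of Poisson convolutions over the height. The theorem then follows from the theorems of Fubini and Plancherel and one change of variable. The proof also shows that the Hilbert space of Jung and Lim is the energy completion of the mean-zero $L^2$ densities and that the spectrum has multiplicity two.
\end{abstract}

\tableofcontents

\section{Introduction}

The quasi-static plasmon resonances of a particle are governed by the spectrum of the Neumann--Poincar\'{e} (NP) operator on its boundary. For a bounded planar region $\Om$ with outward unit normal $\nu$, the NP operator and the single-layer potential are
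\begin{align}
\Kstar[\varphi](z)&=p.v.\,\frac{1}{2\pi}\int_{\p\Om}\frac{\p}{\p\nu_z}\ln|z-z'|\,\varphi(z')\,d\sigma(z'),\quad z\in\p\Om,\label{def:K}\\
\Single[\varphi](z)&=\frac{1}{2\pi}\int_{\p\Om}\ln|z-z'|\,\varphi(z')\,d\sigma(z'),\quad z\in\CC.\label{def:S}
\end{align}
This paper concerns the two regions bounded by a pair of tangent circles: the crescent-shaped domain and touching disks.

We first recall the situation for Lipschitz boundaries; see \cite{AKMP} for a survey. By Plemelj's symmetrization principle, the NP operator is self-adjoint on mean-zero densities for the energy inner product
\begin{equation}\label{def:energy}
-\int_{\p\Om}\psi\,\overline{\Single[\varphi]}\,d\sigma
\end{equation}
(see \cite{KPS}). It is compact if the boundary is smooth, whereas corners create an interval of essential spectrum \cite{PP}. The eigenvalues for two separated disks are known explicitly \cite{BT,JK}. For intersecting disks, Kang, Lim and Yu \cite{KLY} derived the spectral resolution and found the spectrum to be purely absolutely continuous.

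Tangent circles form a cusp, to which this theory does not apply. In the physics literature, their resonances were computed by mapping the circles to parallel lines \cite{ALMP,LAMP}. Jung and Lim \cite{JL} combined this mapping with the Fourier transform to construct a Hilbert space $\Kspace$ on which the NP operator is self-adjoint. They obtained the spectral resolution and proved that
\begin{equation*}
\sigma(\Kstar)=\sigma_{ac}(\Kstar)=[-1/2,1/2],
\end{equation*}
with no point or singularly continuous spectrum \cite[Theorems 4.6, 4.8, 6.4 and 6.5]{JL}. Their proof, which is the only one we know of, is written out for the crescent and outlined for touching disks. Its technical core is a Fourier representation of the single-layer potential \cite[Lemma 3.2]{JL}. This requires the distributional Fourier transform of the logarithm, an asymptotic expansion of the kernel, a low-frequency estimate of order $|k|^{1/4}$, and two passages to the limit.

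In the present paper, we prove the same theorem without computing the single-layer potential. Only the energy \eqref{def:energy} matters, and we obtain it from the Poisson kernel, which already describes the NP operator. Indeed, the logarithm is the integral of the Poisson kernel over the height, up to a divergent constant that mean-zero densities do not detect. The Fourier transform is then applied only to $L^2$ functions. The resulting integrand is nonnegative, so no estimate near $k=0$ is needed. Finally, one substitution turns the operator into multiplication by $t$ on $L^2((-1/2,1/2);\CC^2)$. This replaces the separate verifications of the resolution of the identity, the Stieltjes integral formulas and absolute continuity in \cite[Subsection 4.3]{JL}. The two domains differ only by a sign, which we carry along. We also obtain two facts not stated in \cite{JL}: the mean-zero $L^2$ densities are dense in $\Kspace$, and the spectral multiplicity is two.

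The inversion, the Fourier variables, the space $\Kspace$ and the spectral projections are those of \cite{JL}, but no result of that paper is used. The way the mean-zero condition removes the extra terms produced by a M\"{o}bius transformation is also used in \cite{JL} and, for separated circles, in \cite{JK}. The substitution in the last step appears in \cite{JL,KLY} inside Stieltjes integrals. Writing the logarithm as an integral of positive definite kernels is a classical way to prove positivity of the logarithmic energy; see, for instance, \cite{BG}, where Gaussian kernels are used. We do not revisit the application to plasmon resonance in \cite[Section 5]{JL}.

Section 2 lists the textbook facts that we need. In Section 3, we write the NP operator and the energy in terms of the Poisson kernel. Section 4 introduces $\Kspace$ and proves the main result, Theorem \ref{thm:main}.

\section{Preliminary: the Poisson kernel and a model operator}

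We write $\Fcal[g](k)=\frac{1}{\sqrt{2\pi}}\int_\RR g(y)e^{-iky}\,dy$. The Fourier transform is unitary on $L^2(\RR)$, and it maps $\{g : (1+|y|)g\in L^2(\RR)\}$ onto the Sobolev space $H^1(\RR)$. For $s>0$, the Poisson kernel
\begin{equation*}
p_s(y)=\frac{1}{\pi}\,\frac{s}{s^2+y^2}=\frac1\pi\re\frac{1}{s+iy}
\end{equation*}
satisfies
\begin{equation}\label{eqn:poisson}
\Fcal[p_s*g](k)=e^{-s|k|}\,\Fcal[g](k)\quad\mbox{for }g\in L^2(\RR).
\end{equation}

Let $M$ be the operator $(Mf)(t)=tf(t)$ on $L^2((-1/2,1/2);\CC^2)$. It is bounded and self-adjoint with spectrum $[-1/2,1/2]$. Its resolution of the identity is multiplication by $\chi_{(-1/2,\,t]}$, which is strongly continuous in $t$. The spectral measure of a pair $f,h$ is $f(t)\cdot\overline{h(t)}\,dt$, so the spectrum is purely absolutely continuous.

\section{Layer potential operators on a crescent-shaped domain and touching disks}

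For real $a\neq0$, let $B_a=\{z\in\CC : |z-a|<|a|\}$. Given $R,r>0$, we define $\Om$ and a sign $\eta$ by
\begin{equation*}
\begin{array}{lll}
\Om=B_R\setminus\overline{B_r}\ \ (r<R),&\eta=1&\mbox{(crescent-shaped domain)},\\[1mm]
\Om=B_R\cup B_{-r},&\eta=-1&\mbox{(touching disks)}.
\end{array}
\end{equation*}
In both cases, $\p\Om$ is the union of the circles $\Gamma_1=\p B_R$ and $\Gamma_2=\p B_{\eta r}$, which are tangent at $0$. As in \cite{JL}, we define $\Kstar$ and $\Single$ on $L^2(\p\Om)$ by \eqref{def:K} and \eqref{def:S}, ignoring the point $0$. The subspace of complex-valued densities with $\int_{\p\Om}\varphi\,d\sigma=0$ is denoted by $\Lzero$.

\subsection{M\"{o}bius transformation}

We set $w=x+iy=1/z$ and, likewise, $w'=x'+iy'=1/z'$. The disk $B_a$ corresponds to the half-plane $2ax>1$. Hence $\Gamma_j\setminus\{0\}$ corresponds to the line $x=a_j$, where
\begin{equation*}
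a_1=\frac{1}{2R},\qquad a_2=\frac{\eta}{2r}.
\end{equation*}
Let $q=|a_1-a_2|>0$. The image of $\Om$ is the strip between the two lines if $\eta=1$, and the exterior of this strip if $\eta=-1$. Thus, on each line, the outward normal points away from the other line if $\eta=1$ and toward it if $\eta=-1$. Since the map is conformal with $|dw/dz|=|w|^2$, we have
\begin{equation}\label{eqn:normal}
d\sigma=|w|^{-2}\,dy,\qquad \frac{\p}{\p\nu}=\eta\,\sgn(a_j-a_{3-j})\,|w|^2\frac{\p}{\p x}\quad\mbox{on }\Gamma_j\setminus\{0\}.
\end{equation}
Moreover, for distinct nonzero $z,z'\in\CC$,
\begin{equation}\label{eqn:log}
\ln|z-z'|=\ln|w-w'|+\ln|z|+\ln|z'|.
\end{equation}

The \emph{line densities} of a function $\varphi$ on $\p\Om$ are
\begin{equation*}
g_j(y)=|w|^{-2}\varphi(1/w)\quad\mbox{with }w=a_j+iy,\quad j=1,2.
\end{equation*}
Then $\varphi\,d\sigma=g_j\,dy$ and $|\varphi|^2d\sigma=(a_j^2+y^2)|g_j|^2dy$ on $\Gamma_j$. Consequently,
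\begin{equation}\label{eqn:L2}
\varphi\in\Lzero\iff \Fcal[g_1],\,\Fcal[g_2]\in H^1(\RR)\ \mbox{ and }\ \Fcal[g_1](0)+\Fcal[g_2](0)=0.
\end{equation}

\subsection{Layer potential operators in terms of the Poisson kernel}

In the next two lemmas, $\varphi\in\Lzero$ has line densities $(g_1,g_2)$.

\begin{lemma}\label{lem:K}
The line densities of $\Kstar[\varphi]$ are $\frac{\eta}{2}\,(p_q*g_2,\ p_q*g_1)$.
\end{lemma}
\begin{proof}
Fix $z\in\Gamma_j\setminus\{0\}$. For $z'\in\Gamma_l\setminus\{0,z\}$, \eqref{eqn:normal} and \eqref{eqn:log} give
\begin{equation*}
\frac{\p}{\p\nu_z}\ln|z-z'|=\eta\,|w|^2\,\frac{|a_j-a_l|}{|w-w'|^2}+\frac{\p}{\p\nu_z}\ln|z|.
\end{equation*}
The first term on the right is $0$ if $l=j$ and $\eta\pi|w|^2p_q(y-y')$ if $l\ne j$. The second does not depend on $z'$, so its integral against $\varphi$ vanishes. Hence \eqref{def:K} converges absolutely and equals $\frac\eta2|w|^2(p_q*g_{3-j})(y)$.
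\end{proof}

\begin{lemma}\label{lem:S}
It holds that
\begin{equation}\label{eqn:S}
-\int_{\p\Om}\varphi\,\overline{\Single[\varphi]}\,d\sigma=\frac12\int_0^\infty\sum_{j,l=1}^2\big(g_j,\ p_{s+|a_j-a_l|}*g_l\big)_{L^2(\RR)}\,ds,
\end{equation}
and both sides are finite.
\end{lemma}
\begin{proof}
For distinct $z,z'\in\p\Om\setminus\{0\}$, put $\zeta=|x-x'|+i(y-y')$, so that $|\zeta|=|w-w'|$. The three functions $\ln|z-z'|$, $\ln|z|$ and $\ln|z'|$ are square integrable on $\p\Om\times\p\Om$, and by \eqref{eqn:log} so is $\ln|\zeta|$. As $\varphi$ has mean zero, the last two terms of \eqref{eqn:log} do not contribute to the energy. The left-hand side of \eqref{eqn:S} is therefore the absolutely convergent integral
\begin{equation}\label{eqn:double}
-\frac{1}{2\pi}\iint\ln|\zeta|\ \varphi(z)\,\overline{\varphi(z')}\,d\sigma(z)\,d\sigma(z').
\end{equation}
Now $-\ln|\zeta|$ is the sum of
\begin{equation*}
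\int_0^1\re\frac{1}{s+\zeta}\,ds=\ln\Big|1+\frac1\zeta\Big|\qquad\mbox{and}\qquad
\int_1^\infty\Big(\re\frac1{s+\zeta}-\frac1s\Big)\,ds=-\ln|1+\zeta|.
\end{equation*}
Because $\re\zeta\ge0$, the first integrand is nonnegative and the second is nonpositive. Each integral is at most $\ln2+\big|\ln|\zeta|\big|$ in absolute value. By Fubini's theorem, we may thus insert these integrals in \eqref{eqn:double} and integrate in $s$ last. For each fixed $s$, the constant $1/s$ drops out by the mean-zero condition, and
\begin{equation*}
\re\frac{1}{s+\zeta}=\pi\,p_{s+|a_j-a_l|}(y-y')\quad\mbox{for }z\in\Gamma_j,\ z'\in\Gamma_l.
\end{equation*}
Since $\varphi\,d\sigma=g_j\,dy$ on $\Gamma_j$, this proves \eqref{eqn:S}.
\end{proof}

\section{Spectral resolution of the NP operator}

\subsection{Hilbert space $K^{-1/2}_0$}

We identify $\varphi\in\Lzero$ with the pair $(\hvarphi_+,\hvarphi_-)$ given by
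\begin{equation}\label{def:hat}
\hvarphi_\pm=\frac{1}{\sqrt2}\big(\Fcal[g_2]\pm\eta\,\Fcal[g_1]\big),
\end{equation}
which determines it uniquely. For $k\neq0$, we set
\begin{equation*}
m_\pm(k)=\pm\frac12e^{-q|k|},\qquad \rho_\pm(k)=\frac{1\pm\eta\,e^{-q|k|}}{2|k|}>0.
\end{equation*}

\begin{definition}[\cite{JL}]
The space $\Kspace$ is $L^2(\RR,\rho_+dk)\oplus L^2(\RR,\rho_-dk)$. Its elements are written $\varphi=(\hvarphi_+,\hvarphi_-)$, and its inner product is
\begin{equation*}
\la\psi,\varphi\ra_{-1/2}=\sum_\pm\int_\RR\hpsi_\pm\,\overline{\hvarphi_\pm}\,\rho_\pm\,dk.
\end{equation*}
\end{definition}

In \cite{JL}, an element is denoted by the tempered distribution obtained on inverting \eqref{def:hat}. The pair $(\hvarphi_1,\hvarphi_2)$ used there is $(\hvarphi_-,\hvarphi_+)$ for the crescent and $(\hvarphi_+,\hvarphi_-)$ for touching disks.

\subsection{The NP operator and the energy on $K^{-1/2}_0$}

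\begin{prop}\label{prop:model}
The following holds.
\begin{enumerate}
\item[\rm(a)] $\Lzero$ is a dense subspace of $\Kspace$, and $\la\psi,\varphi\ra_{-1/2}$ equals the energy \eqref{def:energy} for $\psi,\varphi\in\Lzero$.
\item[\rm(b)] $\Kstar$ maps $\Lzero$ into itself, where it acts as
\begin{equation}\label{eqn:multiplier}
\Kstar:(\hvarphi_+,\hvarphi_-)\longmapsto(m_+\hvarphi_+,\ m_-\hvarphi_-).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varphi\in\Lzero$ and $G_j=\Fcal[g_j]$. By \eqref{eqn:poisson} and Plancherel's theorem, the sum in \eqref{eqn:S} equals
\begin{equation*}
\int_\RR e^{-s|k|}\Big(|G_1|^2+|G_2|^2+2e^{-q|k|}\re\big(G_1\overline{G_2}\big)\Big)dk
=\sum_\pm\int_\RR 2|k|\,e^{-s|k|}\,|\hvarphi_\pm|^2\rho_\pm\,dk.
\end{equation*}
The integrands on the right are nonnegative, and $\int_0^\infty|k|e^{-s|k|}ds=1$ for $k\neq0$. Lemma \ref{lem:S} and Tonelli's theorem give
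\begin{equation*}
\sum_\pm\int_\RR|\hvarphi_\pm|^2\rho_\pm\,dk=-\int_{\p\Om}\varphi\,\overline{\Single[\varphi]}\,d\sigma<\infty.
\end{equation*}
Hence $\varphi\in\Kspace$, and the inner products agree by polarization. By \eqref{eqn:L2}, every pair of functions in $C_c^\infty(\RR\setminus\{0\})$ comes from $\Lzero$. Such pairs are dense in $\Kspace$, since $\rho_\pm$ are positive and continuous on $\RR\setminus\{0\}$. This proves (a).

By Lemma \ref{lem:K} and \eqref{eqn:poisson}, $\Kstar$ replaces $(G_1,G_2)$ by $\frac\eta2e^{-q|k|}(G_2,G_1)$, which is \eqref{eqn:multiplier}. This operation preserves the conditions in \eqref{eqn:L2}, because $e^{-q|k|}$ is bounded and Lipschitz. This proves (b).
\end{proof}

Thus $\Kspace$ is the completion of $\Lzero$ in the energy norm. As $|m_\pm|\le1/2$, the integral operator \eqref{def:K} has a unique bounded extension to $\Kspace$, given by \eqref{eqn:multiplier}. We denote it again by $\Kstar$. It is the operator defined in \cite{JL}.

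\subsection{Spectral resolution of $\mathcal{K}^*_{\partial\Omega}$ on $K^{-1/2}_0$}

For $t\in[-1/2,1/2]$, we define an orthogonal projection on $\Kspace$ by
\begin{equation}\label{def:E}
\EE(t)\varphi=\big(\chi_{\{m_+\le t\}}\,\hvarphi_+,\ \chi_{\{m_-\le t\}}\,\hvarphi_-\big).
\end{equation}
For $0<|t|<1/2$, we also set
\begin{equation*}
\kappa(t)=-\frac{\ln(2|t|)}{q},\qquad \omega(t)=\frac{1+2\eta t}{2\,|t\ln(2|t|)|}.
\end{equation*}
For $t<0$, the projection $\EE(t)$ keeps only the frequencies $|k|\le\kappa(t)$ of $\hvarphi_-$. For $t=0$, it keeps exactly $\hvarphi_-$. For $t>0$, it removes only the frequencies $|k|<\kappa(t)$ of $\hvarphi_+$. These are the projections called $\EE(t)$ in \cite{JL} for the crescent, and $\widetilde\EE(t)$ for touching disks.

\begin{theorem}\label{thm:main}
Let $\Om$ be a crescent-shaped domain or touching disks. The NP operator $\Kstar$ on $\Kspace$ is unitarily equivalent to multiplication by $t$ on $L^2((-1/2,1/2);\CC^2)$. In particular, it is bounded and self-adjoint. Moreover, the following holds.
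\begin{enumerate}
\item[\rm(a)] The family \eqref{def:E} is a strongly continuous resolution of the identity, and
\begin{equation*}
\Kstar=\int_{-1/2}^{1/2}t\,d\,\EE(t).
\end{equation*}
\item[\rm(b)] For all $\psi,\varphi\in\Kspace$, the function $t\mapsto\la\psi,\EE(t)\varphi\ra_{-1/2}$ is absolutely continuous. For almost every $t$,
\begin{equation*}
\frac{d}{dt}\la\psi,\EE(t)\varphi\ra_{-1/2}=\omega(t)\Big(\hpsi_\pm(\kappa)\,\overline{\hvarphi_\pm(\kappa)}+\hpsi_\pm(-\kappa)\,\overline{\hvarphi_\pm(-\kappa)}\Big),
\end{equation*}
where $\kappa=\kappa(t)$ and $\pm$ is the sign of $t$.
\item[\rm(c)] $\sigma(\Kstar)=\sigma_{ac}(\Kstar)=[-1/2,1/2]$, with multiplicity two. There is no point spectrum and no singularly continuous spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
On each of the half-lines $k>0$ and $k<0$, the substitution $t=m_\pm(k)$ is a diffeomorphism onto the interval $0<\pm t<1/2$. It satisfies $|k|=\kappa(t)$ and
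\begin{equation*}
\rho_\pm(k)\,|dk|=\frac{1+2\eta t}{2\kappa(t)}\,\frac{|dt|}{q|t|}=\omega(t)\,|dt|.
\end{equation*}
Since $\omega>0$, the formula
\begin{equation*}
(V\varphi)(t)=\sqrt{\omega(t)}\,\Big(\hvarphi_\pm\big(\kappa(t)\big),\ \hvarphi_\pm\big(-\kappa(t)\big)\Big),\qquad 0<\pm t<1/2,
\end{equation*}
defines a unitary operator $V$ from $\Kspace$ onto $L^2((-1/2,1/2);\CC^2)$. By \eqref{eqn:multiplier} and \eqref{def:E}, we have $V\Kstar V^{-1}=M$, and $V\EE(t)V^{-1}$ is multiplication by $\chi_{(-1/2,\,t]}$. Statements (a)--(c) are now the properties of $M$ listed in Section 2, applied in (b) to $f=V\psi$ and $h=V\varphi$.
\end{proof}

For the crescent, (b) is \cite[Lemma 4.7]{JL}. For touching disks, it is the formula displayed before \cite[Theorem 6.5]{JL}, in which the subscripts $1$ and $2$ should be interchanged to match the projections $\widetilde\EE(t)$.

\end{document}
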